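# The Jordan–Hölder theorem for arbitrary locally compact quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu, Hoche and Kasprzak proved Schreier and Jordan–Hölder theorems for series of compact, or of open, subgroups of a locally compact quantum group. We treat arbitrary series. Apart from classical abelian factors, the factors of any two composition series correspond bijectively through normal compressions, and an example shows that both qualifications are necessary. The proof shows that the failure of the modular law for normal quantum subgroups is always a central classical abelian group. We also obtain refinements with isomorphic factors under a hypothesis on only one series, and for all subnormal series of linearly reductive quantum groups.

## 1. Introduction

Until Section 8, *quantum group* means locally compact quantum group and *subgroup* means closed quantum subgroup in the sense of Vaes. No regularity or separability is assumed. We call a quantum group *LCA* if it is an ordinary locally compact abelian group.

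Consider two subnormal series
$$G=A_0\trianglerighteq A_1\trianglerighteq\dots\trianglerighteq A_m=1,\qquad G=B_0\trianglerighteq B_1\trianglerighteq\dots\trianglerighteq B_n=1. \tag{1}$$
As in [CHK], a *composition series* is one in which each term is a maximal proper normal subgroup of the preceding one. A *chief series* is a finite maximal chain of normal subgroups of $G$. Two series are *equivalent* if their factors are isomorphic up to order.

### Previous results

Natale [N] proved Schreier and Jordan–Hölder theorems for finite-dimensional Hopf algebras. To my knowledge, the best results for infinite quantum groups are those of [CHK].

* The series (1) have equivalent refinements if the proper terms of **both** are all compact, or all open. The Jordan–Hölder theorem follows for such series [CHK, Theorems 4.25, 4.26]. The open case forces $G$ to be discrete.
* If $L\le H$ and $L$ normalizes $M$, the modular law $H\wedge(L\vee M)=L\vee(H\wedge M)$ holds when $L$ is compact or $H$ is open. It fails in general [CHK, Theorem 4.18, Example 4.22].
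* For general linearly reductive quantum groups, Schreier's theorem holds for **normal** series [CHK, Theorem 3.20].

For classical Polish groups, Reid and Wesolek [RW] proved a refinement theorem for normal series, which determines the non-abelian chief factors up to association. From them I take the idea of working with normal compressions and allowing an abelian error.

### New results

A *normal compression* is a morphism isomorphic to the canonical morphism
$$N/(N\wedge M)\longrightarrow (N\vee M)/M$$
for normal subgroups $N,M$ of some quantum group. It is injective and has dense image.

**Theorem A (Jordan–Hölder).** Let (1) be two composition series, or two chief series, of any quantum group. There is a bijection between the non-LCA factors of the two series such that, whenever $A_i/A_{i+1}$ corresponds to $B_j/B_{j+1}$, both canonical morphisms
$$A_i/A_{i+1}\longleftarrow (A_i\wedge B_j)/(A_{i+1}\wedge B_{j+1})\longrightarrow B_j/B_{j+1}$$
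are finite composites of normal compressions. They are isomorphisms if both factors are discrete, or if one is finite.

A *quasi-compression* is a finite composite of normal compressions and quotient maps by central LCA subgroups. Put
$$A_{ij}=A_{i+1}\vee(A_i\wedge B_j),\qquad B_{ji}=B_{j+1}\vee(A_i\wedge B_j),$$
$$C_{ij}=(A_i\wedge B_j)\big/\big((A_{i+1}\wedge B_j)\vee(A_i\wedge B_{j+1})\big).$$

**Theorem B (Zassenhaus–Schreier).** For any subnormal series (1), the $A_{ij}$ and the $B_{ji}$ form subnormal refinements, possibly with repetitions. The canonical morphisms
$$A_{ij}/A_{i,j+1}\longleftarrow C_{ij}\longrightarrow B_{ji}/B_{j,i+1}\tag{2}$$
are quasi-compressions.

**Theorem C (modular law).** Let $L\le H$ and $M$ be normal subgroups of any quantum group, and put
$$X=L\vee(H\wedge M),\qquad Y=H\wedge(L\vee M).$$
Then $Y/X$ is LCA and is central in $(H\vee M)/X$.

**Theorem D (isomorphic refinements).** Suppose that for each $i$, either $A_{i+1}$ is compact or $A_i/A_{i+1}$ is discrete. Then for every subnormal series $(B_j)$, all morphisms (2) are isomorphisms. In particular, if one composition series has this property, then all composition series are equivalent.

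An open normal subgroup has discrete quotient [KKS, §7]. So Theorem D contains [CHK, Theorems 4.25, 4.26], allows compact and open terms to be mixed, and assumes nothing about the second series.

**Theorem E (sharpness).** Some second countable, totally disconnected, locally compact group has composition series of lengths 2 and 3. Their non-abelian factors cannot be matched by isomorphisms.

**Theorem F.** Any two subnormal series of a linearly reductive quantum group have equivalent refinements. Hence any two composition series are equivalent.

The main analytic step is Proposition 4, a transitivity property of normality. Its classical version [RW, §3] uses the fact that normalizers are closed. In place of that argument we use the Ge–Kadison splitting theorem.

## 2. Preliminaries

We follow the conventions of [CHK]. Tensor products of von Neumann algebras are spatial, and $\vee$ denotes the generated von Neumann algebra. An operator belongs to $P\otimes Q$ exactly when its slices in the two legs belong to $P$ and $Q$ respectively.

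Write $\mathcal L(G)=L^\infty(\widehat G)$. The algebras $\mathcal L(G)$ and $L^\infty(G)$ together generate $B(L^2(G))$. Let $W\in\mathcal L(G)\otimes L^\infty(G)$ be the right multiplicative unitary, $\sigma$ the flip, and $\delta=\sigma\circ\widehat\Delta$. Then $W^{\widehat G}=\sigma(W)^*$ and
$$\delta(a)=W^*(1\otimes a)W,\qquad(\delta\otimes\mathrm{id})W=W_{13}W_{23},\qquad(\mathrm{id}\otimes\Delta)W=W_{12}W_{13}.$$
The quantum group $G$ is LCA exactly when $\mathcal L(G)$ and $L^\infty(G)$ are both commutative.

Subgroups $H\le G$ correspond to *Baaj–Vaes subalgebras* $\mathcal L(H)\subset\mathcal L(G)$, that is, von Neumann subalgebras preserved by the coproduct, unitary antipode and scaling group. Meets and joins are those of these algebras. We call $H$ *central* if $\mathcal L(H)$ is central in $\mathcal L(G)$.

View $W^H$ as an element of $\mathcal L(G)\otimes L^\infty(H)$. The formula $x\mapsto W^H(x\otimes1)W^{H*}$ defines an action $\alpha_H$ of $H$ on $L^\infty(G)$ and an action $\beta_H$ on $\mathcal L(G)$. The fixed algebra of $\alpha_H$ is
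$$L^\infty(G/H)=L^\infty(G)\cap\mathcal L(H)'.$$
Since $(\mathrm{id}\otimes\alpha_H)W=W_{12}W^H_{13}$, we have
$$(\mathrm{id}\otimes\alpha_H)\beta_G=(\beta_G\otimes\mathrm{id})\beta_H.\tag{3}$$
A von Neumann subalgebra $P\subset\mathcal L(G)$ is *$H$-invariant* if $\beta_H(P)\subset P\otimes L^\infty(H)$. A subgroup $N$ is normal exactly when $\mathcal L(N)$ is $G$-invariant.

A morphism $H\to G$ is given by a bicharacter $V\in\mathcal L(G)\otimes L^\infty(H)$. Its *closed image* is the subgroup whose algebra is generated by the slices $(\mathrm{id}\otimes\omega)V$. The morphism is *dense* if this subgroup is $G$. It is *injective* if the slices $(\omega\otimes\mathrm{id})V$ generate $L^\infty(H)$. Duality exchanges these two properties.

We use the following published results.

**(P1) Coduality** [CHK, Remarks 1.10, 2.2], [VV, Theorem 2.11]. The map $H\mapsto L^\infty(G/H)$ is injective and exchanges meets and joins. A subgroup $N$ is normal exactly when $L^\infty(G/N)$ is a Baaj–Vaes subalgebra. Normal subgroups form a sublattice. The formula $\mathcal L(N^\perp)=L^\infty(G/N)$ defines an anti-isomorphism onto the lattice of normal subgroups of $\widehat G$, and $\widehat G/N^\perp=\widehat N$.

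**(P2) Third isomorphism theorem** [CHK, Theorem 4.13]. If $N\le H\le G$ and $N\trianglelefteq G$, then $H/N$ is canonically a subgroup of $G/N$, and
$$L^\infty\big((G/N)/(H/N)\big)=L^\infty(G/H).$$
By (P1), $H\mapsto H/N$ therefore preserves meets and joins. Also, for $N\le K\le H$ we have $K\trianglelefteq H$ if and only if $K/N\trianglelefteq H/N$, and the quotients then agree.

**(P3) Second isomorphism theorem** [CHK, Lemmas 2.18, 2.21, Theorem 4.14]. If $H\le G$ and $N\trianglelefteq G$, then $H\wedge N\trianglelefteq H$. The morphism $H\to G/N$ induces an injective morphism $H/(H\wedge N)\to G/N$. Both have closed image $(H\vee N)/N$.

More generally, inclusions $K\le H$ and $K'\le H'$, with $K'\trianglelefteq K$ and $H'\trianglelefteq H$, induce a unique morphism $K/K'\to H/H'$. These *canonical morphisms* are compatible with composition.

**(P4)** An injective dense morphism with compact source is an isomorphism [CHK, Theorem 2.11]. By duality, so is one with discrete target. Subgroups and quotients of compact quantum groups are compact, and subgroups of discrete ones are discrete.

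**(P5) Composition of bicharacters** [CHK, proof of Lemma 2.15]. For $X\trianglelefteq G$ there is an injective normal $*$-homomorphism $\kappa_X:\mathcal L(G)\to\mathcal L(G)\otimes\mathcal L(G/X)$ such that
$$(\kappa_X\otimes\mathrm{id})W^H=V^H_{23}W^H_{13}$$
for every $H\le G$. Here $V^H$ is the bicharacter of $H\to G/X$.

**(P6)** If $\beta$ is an action on a von Neumann algebra $B$, then the slices $(\mathrm{id}\otimes\omega)\beta(b)$ span a $\sigma$-weakly dense subspace of $B$ [CHK, (1.1)].

**(P7) Splitting theorem** [GK]. Let $R$ be a factor, and let $B,C$ be von Neumann algebras with $1\otimes R\subset C\subset B\otimes R$. Then $C=B_0\otimes R$ for a von Neumann subalgebra $B_0\subset B$.

**Lemma 1.** Let $P\subset\mathcal L(G)$ be a von Neumann subalgebra and let $H\le G$.

(a) If $P$ is $H$-invariant and $\beta_H(y)\in P\otimes L^\infty(H)$, then $y\in P$.

(b) If $P$ is $G$-invariant, then it is $H$-invariant.

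*Proof.* (a) The set of all such $y$ is a von Neumann algebra containing $P$, so it is $H$-invariant. By (P6) it is spanned by slices, and these lie in $P$.

(b) Let $p\in P$. By (3), each $y=(\mathrm{id}\otimes\omega)\beta_H(p)$ satisfies $\beta_G(y)\in P\otimes L^\infty(G)$. Apply (a) with $G$ in place of $H$. ∎

**Lemma 2.** If $H\to G$ is injective and $G$ is LCA, then $H$ is LCA. If $H\to G$ is dense and $H$ is LCA, then $G$ is LCA.

*Proof.* In the first case $\mathcal L(G)$ is commutative and cocommutative. So the bicharacter satisfies $V_{12}V_{13}=V_{13}V_{12}$ and $V_{13}V_{23}=V_{23}V_{13}$. Its slices generate $L^\infty(H)$, which is therefore cocommutative and commutative. The second statement is dual to the first. ∎

## 3. Pairs of normal subgroups

**Lemma 3.** If $N,M\trianglelefteq G$ and $N\wedge M=1$, then $\mathcal L(N)$ and $\mathcal L(M)$ commute.

*Proof.* Consider the unitary
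$$Z=W^N_{12}W^M_{13}W^{N*}_{12}W^{M*}_{13}.$$
By Lemma 1(b), $\mathcal L(M)$ is $N$-invariant. Grouping the first three factors shows that the first leg of $Z$ lies in $\mathcal L(M)$. Grouping the last three shows likewise that it lies in $\mathcal L(N)$. Hence $Z=1\otimes c$ for a unitary $c\in B:=L^\infty(N)\otimes L^\infty(M)$.

Regard $S=W^N_{12}W^M_{13}$ and $T=W^M_{13}W^N_{12}$ as two-legged elements of $\mathcal L(G)\otimes B$. They satisfy
$$(\delta\otimes\mathrm{id})S=S_{13}S_{23},\qquad(\delta\otimes\mathrm{id})T=T_{13}T_{23},\qquad S=(1\otimes c)T.$$
Applying $\delta\otimes\mathrm{id}$ to the last equation gives $c_3T_{13}c_3T_{23}=c_3T_{13}T_{23}$. Thus $c=1$. Slicing $S=T$ proves the lemma. ∎

**Proposition 4.** Let $N,M\trianglelefteq G$ and $N\wedge M\le K\trianglelefteq N$. Then $K\trianglelefteq N\vee M$.

*Proof.* By (P2) we may assume $N\wedge M=1$ and $N\vee M=G$. Put
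$$A=\mathcal L(N),\qquad Q=L^\infty(G/M),\qquad R=A\vee Q\subset B(L^2(G)).$$
We show that every $N$-invariant von Neumann subalgebra $P\subset A$ is $G$-invariant. Taking $P=\mathcal L(K)$ then proves the proposition.

*Step 1: $R$ is a factor.* Let $R^\circ=\mathcal L(M)\vee L^\infty(G/N)$. By Lemma 3, $A$ commutes with $\mathcal L(M)$. By Lemma 3 for $M^\perp,N^\perp\trianglelefteq\widehat G$, the algebra $Q$ commutes with $L^\infty(G/N)$. By definition, $A$ commutes with $L^\infty(G/N)$ and $Q$ commutes with $\mathcal L(M)$. So $R$ and $R^\circ$ commute.

By (P1), $R\vee R^\circ$ contains both $\mathcal L(G)$ and $L^\infty(G)$, so it equals $B(L^2(G))$. The centre of $R$ is therefore trivial.

*Step 2: two inclusions.* By Lemma 3, $\beta_M$ is trivial on $A$. Hence (3) gives
$$\beta_G(A)\subset A\otimes Q.\tag{4}$$
The same statement for the pair $(M^\perp,N^\perp)$ in $\widehat G$ reads $W^*(1\otimes Q)W\subset A\otimes Q$. We also have $W^*(1\otimes A)W=\delta(A)\subset A\otimes A$. Consequently
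$$\gamma(r)=W^*(1\otimes r)W$$
defines a normal $*$-homomorphism $\gamma:R\to A\otimes R$. It satisfies
$$(\mathrm{id}\otimes\gamma)\gamma(r)=W_{23}^*W_{13}^*\,r_3\,W_{13}W_{23}=(\delta\otimes\mathrm{id})\gamma(r).\tag{5}$$

*Step 3: passing from $G$ to $N$.* Represent the middle leg of $A\otimes A\otimes R$ on $L^2(N)$. Define a normal $*$-homomorphism
$$\Theta:A\otimes R\to A\otimes B(L^2(N))\otimes R,\qquad \Theta(z)=W^N_{12}\,(\mathrm{id}\otimes\gamma)(z)\,W^{N*}_{12}.$$
(This map is suggested by the braided tensor products of [DK], although we use no result about them.) In this representation, $\delta(a)=W^{N*}(1\otimes a)W^N$ for $a\in A$. Using (5), we get
$$\Theta(a\otimes1)=\beta_N(a)\otimes1,\qquad\Theta(\gamma(r))=1\otimes\gamma(r).\tag{6}$$

*Step 4: splitting.* Let $C=\beta_G(P)\vee(1\otimes R)$. By (4), $C\subset A\otimes R$. By Step 1 and (P7), $C=P_1\otimes R$ for some $P_1\subset A$.

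Take $p\in P$ and a slice $y=(\mathrm{id}\otimes\omega)\beta_G(p)\in A$. Then
$$\beta_G(y)=(\mathrm{id}\otimes\mathrm{id}\otimes\omega)(\mathrm{id}\otimes\Delta)\beta_G(p).$$
The first leg of this operator lies in $P_1$, because $\beta_G(p)\in C$. Its second leg lies in $Q$ by (4). Hence $\beta_G(y)\in C$, and so
$$y\otimes1\in W^*CW=(P\otimes1)\vee\gamma(R).$$
Apply $\Theta$. By (6) and the $N$-invariance of $P$,
$$\beta_N(y)\otimes1\in P\otimes B(L^2(N))\otimes R.$$
Lemma 1(a) gives $y\in P$. Since $\omega$ was arbitrary, $\beta_G(p)\in P\otimes L^\infty(G)$. ∎

**Proof of Theorem C.** By (P2) we may assume $H\wedge M=1$ and $H\vee M=G$. By Lemma 3, $W^H_{12}$ and $W^M_{13}$ commute. Apply $\kappa_X$ from (P5) to the first leg to obtain
$$V^H_{23}V^M_{24}W^H_{13}W^M_{14}=V^M_{24}V^H_{23}W^M_{14}W^H_{13}.$$
The last two factors on each side cancel, so $V^H_{23}$ and $V^M_{24}$ commute. By (P3), this says that $\mathcal L(H/X)$ commutes with $\mathcal L((X\vee M)/X)$. These two algebras generate $\mathcal L(G/X)$, and both contain $\mathcal L(Y/X)$. Thus $Y/X$ is central. In particular, $\mathcal L(Y/X)$ is commutative.

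Now apply this conclusion in $\widehat G$, with $(L,H,M)$ replaced by $(Y^\perp,X^\perp,M^\perp)$. Since $Y\le X\vee M$ and $Y\wedge M\le X$, (P1) gives
$$Y^\perp\vee(X^\perp\wedge M^\perp)=Y^\perp,\qquad X^\perp\wedge(Y^\perp\vee M^\perp)=X^\perp.$$
Hence $\mathcal L(X^\perp/Y^\perp)$ is commutative.

By (P2), $Y^\perp$ is the annihilator of $Y/X$ in $X^\perp=\widehat{G/X}$. So $X^\perp/Y^\perp=\widehat{Y/X}$ by (P1). Therefore $L^\infty(Y/X)$ is also commutative, and $Y/X$ is LCA. ∎

## 4. Refinements

**Proposition 5.** Let $N,M\trianglelefteq G$, and let
$$N=K_0\trianglerighteq K_1\trianglerighteq\dots\trianglerighteq K_r\ge N\wedge M.$$
For $s<r$ put $Y_s=K_s\wedge(K_{s+1}\vee M)$.

(a) $K_{s+1}\vee M\trianglelefteq K_s\vee M$.

(b) $Y_s/K_{s+1}$ is a central LCA subgroup of $K_s/K_{s+1}$. The canonical morphism
$$K_s/K_{s+1}\to(K_s\vee M)/(K_{s+1}\vee M)$$
is the quotient by this subgroup followed by a normal compression.

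(c) If $N/(N\wedge M)\to(N\vee M)/M$ is an isomorphism, so is every morphism in (b).

*Proof.* Suppose $K_s\trianglelefteq K_s\vee M$, as is the case for $s=0$. We have $K_s\wedge M=N\wedge M\le K_{s+1}$. Proposition 4 therefore gives $K_{s+1}\trianglelefteq K_s\vee M$. This proves (a) for $s$. It also gives $K_{s+1}\trianglelefteq K_{s+1}\vee M$, so the induction continues.

For (b), apply Theorem C to the normal subgroups $K_{s+1}\le K_s$ and $M$ of $K_s\vee M$. The induced morphism on $K_s/Y_s$ is the normal compression attached to $K_s$ and $K_{s+1}\vee M$.

For (c), by (P3) the isomorphism carries each $K_s/(N\wedge M)$ onto $(K_s\vee M)/M$. Pass to successive quotients using (P2). ∎

**Proof of Theorem B.** Fix $i$ and put
$$D_j=A_i\wedge B_j,\qquad M_j=A_{i+1}\wedge B_j,\qquad E^k_j=D_j\vee M_k\quad(k\le j\le n).$$
By (P3), $D_{k+1}$ and $M_k$ are normal in $D_k$. Their meet is $M_{k+1}$. We claim that
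$$D_k=E^k_k\trianglerighteq E^k_{k+1}\trianglerighteq\dots\trianglerighteq E^k_n=M_k.\tag{7}$$

We use downward induction on $k$, the case $k=n$ being trivial. The subgroup $E^k_{k+1}=D_{k+1}\vee M_k$ is normal in $D_k$. For the remaining terms, apply Proposition 5 in $D_k$, with $N=D_{k+1}$ and $M=M_k$, to the chain (7) for $k+1$. Since $E^{k+1}_j\vee M_k=E^k_j$, the claim follows.

As $E^0_j=A_{ij}$, the $A_{ij}$ form a subnormal refinement. By Proposition 5(b), each arrow in
$$C_{ij}=E^j_j/E^j_{j+1}\to E^{j-1}_j/E^{j-1}_{j+1}\to\dots\to E^0_j/E^0_{j+1}=A_{ij}/A_{i,j+1}\tag{8}$$
is a quotient by a central LCA subgroup followed by a normal compression. In the step from $k+1$ to $k$, that subgroup is
$$(E^{k+1}_j\wedge E^k_{j+1})/E^{k+1}_{j+1}.\tag{9}$$
Exchanging the two series completes the proof. ∎

## 5. Proof of Theorem A

Suppose first that both series are composition series. Let $K$ be a subnormal subgroup of $A_i$. Theorem B, applied in $A_i$, shows that $K\vee A_{i+1}$ is subnormal in $A_i$. Maximality of $A_{i+1}$ then gives
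$$K\le A_{i+1}\quad\text{or}\quad K\vee A_{i+1}=A_i.\tag{10}$$
For chief series, every subgroup of $G$ used below is normal in $G$. So (10) holds for those contained in $A_i$, and the same proof applies.

By (10), for each $i$ there is a unique $j=\pi(i)$ with $A_{ij}=A_i$ and $A_{i,j+1}=A_{i+1}$. For all other $j$ we have $A_{ij}=A_{i,j+1}$. Define $\pi'(j)$ symmetrically. Call $i$ and $j$ *linked* if $\pi(i)=j$ and $\pi'(j)=i$. Each index is linked to at most one index of the other series.

Fix $i$, let $j=\pi(i)$, and keep the notation of Section 4. Since $D_{j+1}\le A_{i+1}$, we have $E^k_{j+1}=M_k$ for all $k\le j$. In particular,
$$C_{ij}=D_j/M_j.$$
For $k<j$ we have $E^{k+1}_j\wedge M_k\le D_{k+1}\wedge M_k=M_{k+1}$, so all the groups (9) are trivial. Thus $C_{ij}\to A_i/A_{i+1}$ is a composite of normal compressions.

*Linked factors.* If $i$ and $j$ are linked, the same holds for $C_{ij}\to B_j/B_{j+1}$, and
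$$A_i\wedge B_{j+1}=A_{i+1}\wedge B_{j+1}=A_{i+1}\wedge B_j.$$
This gives the diagram in Theorem A. By Lemma 2, one of the two linked factors is LCA exactly when the other is.

*Unlinked factors are LCA.* Suppose that $\pi'(j)\ne i$, so that $B_{ji}=B_{j,i+1}$. The analogue of (8) for the second series consists of quotients $F_k/F_k'$, for $k=i,\dots,0$, with these properties:

* $F_{k+1}\le F_k$ and $F'_{k+1}\le F'_k$;
* $(F_i,F_i')=(D_j,M_j)$ and $F_0=F_0'$;
* each $(F_{k+1}\wedge F_k')/F'_{k+1}$ is LCA.

The subgroups $X_k=D_j\wedge F_k'$ are normal in $D_j$. They decrease from $X_0=D_j$ to $X_i=M_j$. Moreover $D_j\ne M_j$, because $D_j\vee A_{i+1}=A_i$. Choose $k$ with $X_k\ne M_j=X_{k+1}$.

By (P3), $X_k/M_j$ maps injectively into $(F_{k+1}\wedge F_k')/F'_{k+1}$. It is therefore LCA by Lemma 2.

On the other hand, $X_k$ is subnormal in $A_i$, and $X_k\wedge A_{i+1}=M_j\neq X_k$. By (10), $X_k\vee A_{i+1}=A_i$. So $X_k/M_j\to A_i/A_{i+1}$ is dense, and Lemma 2 shows that $A_i/A_{i+1}$ is LCA.

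The same argument applies to the second series. Linking therefore restricts to a bijection between the non-LCA factors.

Finally, if a linked factor is discrete, apply (P4) to the arrows of (8) from right to left. They are all isomorphisms. If the factor is finite, then $C_{ij}$ is also compact. Applying (P4) from left to right shows that its morphism to the other factor is an isomorphism too. ∎

## 6. Proof of Theorem D

**Lemma 6.** Let $N,M\trianglelefteq G$. If one of
$$N/(N\wedge M)\to(N\vee M)/M,\qquad M/(N\wedge M)\to(N\vee M)/N\tag{11}$$
is an isomorphism, then so is the other.

*Proof.* We may assume that $N\wedge M=1$, that $N\vee M=G$, and that $N\to G/M$ is an isomorphism. Use it to identify $G/M$ with $N$. In (P5), with $X=M$, we then have $V^N=W^N$ and $V^M=1$. Hence
$$\kappa_M(a)=\widehat\Delta(a)\quad(a\in\mathcal L(N)),\qquad\kappa_M(b)=b\otimes1\quad(b\in\mathcal L(M)).$$
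The left multiplicative unitary $Z\in\mathcal L(N)\otimes B(L^2(N))$ of $\widehat N$ satisfies $\widehat\Delta(a)=Z^*(1\otimes a)Z$. It commutes with $b\otimes1$ by Lemma 3.

So $x\mapsto Z\kappa_M(x)Z^*$ is an isomorphism $\mathcal L(G)\to\mathcal L(M)\otimes\mathcal L(N)$ sending $ba$ to $b\otimes a$. It preserves coproducts, since it does so on generators. Thus $G=M\times N$, and $M\to G/N$ is an isomorphism. ∎

Fix $i<m$ and $j<n$, and consider the normal subgroups $N=A_i\wedge B_{j+1}$ and $M=A_{i+1}\wedge B_j$ of $A_i\wedge B_j$.

If $A_{i+1}$ is compact, then so is $M/(N\wedge M)$. The second morphism in (11) is then an isomorphism by (P4).

Suppose instead that $A_i/A_{i+1}$ is discrete. We have $(N\vee M)\wedge A_{i+1}=M$. By (P3), $(N\vee M)/M$ maps injectively and densely to a subgroup of $A_i/A_{i+1}$. By (P4) it is discrete, and the first morphism in (11) is an isomorphism.

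By Lemma 6, both morphisms (11) are isomorphisms for all $i,j$. Proposition 5(c) now shows that every arrow in (8), for either series, is an isomorphism. Deleting repetitions gives equivalent refinements. The last assertion of the theorem follows because a composition series has no proper refinement. ∎

## 7. Proof of Theorem E

We use topologically simple groups with dense alternating subgroups, of the kind constructed by Willis [W].

Let $X=\mathbb Z_{\ge0}\times\{1,2\}$, $Y=\mathbb Z\times\{1,2,3,4\}$ and $K=(\mathbb Z/2)^{\mathbb Z}$. Let $k\in K$ act on the $t$-th block of $X$ by $(12)^{k_t}$, and on the $t$-th block of $Y$ by $((12)(34))^{k_t}$. Write $\mathrm{FSym}$ and $\mathrm{Alt}$ for the finitary symmetric and alternating groups, and put
$$G=\big(\mathrm{FSym}(X)\times\mathrm{Alt}(Y)\big)K\ \le\ \mathrm{Sym}(X)\times\mathrm{Sym}(Y).$$
Each element of $G$ centralizes an open subgroup of $K$. So $G$ has a group topology in which $K$, with its product topology, is compact and open. As $K$ has countable index, $G$ is second countable, totally disconnected and locally compact.

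Point stabilizers are open, so the kernels $N$ and $M$ of the actions on $Y$ and $X$ are closed. They are
$$N=\mathrm{FSym}(X),\qquad M=\mathrm{Alt}(Y)K_-,\qquad\text{where }K_-=\prod_{t<0}\mathbb Z/2.$$
The group $N$ is discrete, since $N\cap K=1$. The groups $M$, $G/N$ and $G/M$ are not discrete, since they contain the infinite compact groups $K_-$, $K$ and $K/K_-$.

Consider the finitely supported $k\in K$ with an even number of nonzero coordinates in positions $t\ge0$. They are dense in $K$ and lie in $\mathrm{Alt}(X)\times\mathrm{Alt}(Y)$. Since $G=(\mathrm{Alt}(X)\times\mathrm{Alt}(Y))K$, the product of the two alternating groups is dense in $G$. Similarly, $\mathrm{Alt}(Y)$ is dense in $M$.

Thus each of $M$, $G/N$ and $G/M$ is a permutation group on an infinite set which contains the alternating group as a dense subgroup. The alternating group is simple, normal, and has trivial centralizer. It is therefore contained in every nontrivial normal subgroup. So all three groups are topologically simple.

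We obtain two composition series:
$$G\triangleright M\triangleright1,\qquad G\triangleright N\triangleright\mathrm{Alt}(X)\triangleright1.$$
Both factors of the first are non-discrete. The second has factors $G/N$, $\mathbb Z/2$, and the discrete non-abelian group $\mathrm{Alt}(X)$. ∎

## 8. Proof of Theorem F

A linearly reductive quantum group $G$ is given by a cosemisimple Hopf algebra $\mathcal O(G)$ over an algebraically closed field $k$. Subgroups are Hopf quotients. A superscript $+$ denotes the kernel of the counit. We use three known facts.

1. $\mathcal O(G)$ is faithfully flat over its Hopf subalgebras. Normal subgroups $N$ correspond to the Hopf subalgebras $\mathcal O(G/N)$ stable under the adjoint actions. The quotient $\mathcal O(N)=\mathcal O(G)/\mathcal O(G)\mathcal O(G/N)^+$ is cosemisimple, and its algebra of coinvariants is $\mathcal O(G/N)$. See [C] and [CHK, §3.1].
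2. If $H\le G$ is linearly reductive and $N\trianglelefteq G$, then $H\wedge N\trianglelefteq H$. Restriction maps $\mathcal O(G/N)$ onto $\mathcal O(H/(H\wedge N))$ [CHK, Proposition 3.1].
3. A Hopf surjection $P\to P'$ with $P'$ cosemisimple is faithfully coflat. Its kernel is therefore $PC^+$, where $C$ is its algebra of coinvariants [T, Theorem 2].

Take two series (1) and fix $i$. By facts 1 and 2, each $D_j=A_i\wedge B_j$ is linearly reductive. Inside $\mathcal O(D_j)$ put
$$P_j=\mathcal O\big(D_j/(A_{i+1}\wedge B_j)\big),\qquad T_{ij}=P_j\cap\mathcal O(D_j/D_{j+1}).$$
The Hopf subalgebra $T_{ij}$ is stable under the adjoint actions, and its definition is symmetric in the two series. Restriction $P_j\to P_{j+1}$ is surjective and has coinvariants $T_{ij}$. By fact 3,
$$P_{j+1}=P_j/P_jT_{ij}^+.\tag{12}$$

We construct a chain $A_i=E_0\trianglerighteq E_1\trianglerighteq\dots\trianglerighteq E_n$ such that $D_j\le E_j$, $A_{i+1}\trianglelefteq E_j$, and restriction
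$$r_j:\mathcal O(E_j/A_{i+1})\to P_j$$
is bijective. These conditions hold for $j=0$.

Given $E_j$, put $P=\mathcal O(E_j/A_{i+1})$ and $T=r_j^{-1}(T_{ij})$. Restriction to $D_j$ intertwines the adjoint actions and is injective on the stable subalgebra $P$. Hence $T$ is stable under the adjoint actions of $\mathcal O(E_j)$. Define $E_{j+1}\trianglelefteq E_j$ by $\mathcal O(E_j/E_{j+1})=T$.

The space $T^+$ restricts to zero on $A_{i+1}$ and on $D_{j+1}$, so both are subgroups of $E_{j+1}$. By fact 2, $A_{i+1}\trianglelefteq E_{j+1}$ and $\mathcal O(E_{j+1}/A_{i+1})$ is the image of $P$. By faithful flatness, this image is
$$P/\big(P\cap\mathcal O(E_j)T^+\big)=P/PT^+.$$
Comparing with (12) shows that $r_{j+1}$ is bijective.

Since $P_n=k$, we have $E_n=A_{i+1}$. The first series therefore has a refinement whose factors have Hopf algebras $T_{ij}$, for $i<m$ and $j<n$. By symmetry, so does the second. Deleting trivial factors proves the theorem. ∎
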